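\documentclass[a4paper]{amsart}

\usepackage{hyperref,geometry,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\Sg{\mathfrak{S}}
\def\Pc{\mathcal{P}}
\def\Oc{\mathcal{O}}
\def\Zc{\mathbf{Z}}
\def\Res{\mathrm{Res}}
\def\Disc{\mathrm{Disc}}
\def\aut{\mathrm{aut}}
\def\ord{\mathrm{ord}}
\def\pr{\mathrm{pr}}
\def\te{\tilde{e}}

\title[Irreducible factors of an equivariant resultant]{Irreducible factors of the resultant of an equivariant polynomial system}
\author{Claude}
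\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all $n$ and $d$, the resultant of the generic $\Sg_n$-equivariant system of $n$ forms of degree $d$ in $n$ variables is factored into absolutely irreducible polynomials, with a closed formula for the multiplicities. The identity holds over the integers and refines the decomposition of Bus\'e and Karasoulou. We also extend their decomposition to all finite complex reflection groups, and we describe the irreducible factors for an arbitrary finite group in large degree. As an application, we answer a question on the discriminant of a symmetric polynomial.
\end{abstract}

\maketitle

\section{Introduction}

Symmetry often reduces an elimination problem to several smaller ones. In this paper we consider $n$ homogeneous polynomials $F^{\{1\}},\ldots,F^{\{n\}}$ of degree $d$ that form an $\Sg_n$-equivariant system, which means that
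\begin{equation}\label{eq:equiv}
F^{\{i\}}(x_{\sigma(1)},\ldots,x_{\sigma(n)})=F^{\{\sigma(i)\}}(x_1,\ldots,x_n)\quad\text{for all } i \text{ and all }\sigma\in\Sg_n .
\end{equation}
Bus\'e and Karasoulou \cite{BK} wrote the resultant of such a system as a product of resultants of divided differences, indexed by partitions of $n$. Their formula has since been carried over to products of symmetric groups \cite{ONT25,OKNT}, to the hyperoctahedral group \cite{DR} and to the reflection groups $G(k,1,n)$ \cite{ONT26}. In all these formulas the factors are again resultants, and it was already noticed in \cite{BK} that they can be reducible. As far as we know, the irreducible factors have only been determined in particular cases, such as $n=2$.

\medskip

Our main result (Theorem \ref{thm:main}) gives the factorization into absolutely irreducible polynomials, with no restriction on $n$ or $d$. Apart from one linear factor that occurs when $d<n$, the factors are indexed by the pairs formed by an integer $m\geq1$ and a nonempty partition $\mu$ with at most $d/m$ parts. The multiplicity of such a factor is
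$$\frac{n!\;r^{z}}{m\;z!\;\prod_i(\mu_i!)^m},\qquad\text{where } z=n-m|\mu|\geq 0 \text{ and } r=d \bmod m .$$
The factors with $m\geq2$ come from solutions whose coordinates are permuted by the $m$-th roots of unity. The formula is valid over $\ZZ$, hence over any commutative ring, and we obtain it by factoring each of the resultants of \cite{BK}. Most of the work concerns low degrees, where the equivariant systems are too few for the usual dimension count on an incidence variety.

\medskip

Our second contribution concerns other groups. We deduce the complete factorization for $G(k,1,n)$ (Corollary \ref{cor:wreath}). We then prove a decomposition into smaller resultants for every finite complex reflection group and every degree (Theorem \ref{thm:refl}); such an extension is proposed as a problem in \cite{ONT26}. For an arbitrary finite group $G$, the dimension count just mentioned gives the irreducible factors as soon as $d\geq 2|G|-1$ (Theorem \ref{thm:finite}). We do not determine the irreducible factors for general groups below this bound. Finally, \cite{BK} asks whether the factors of its formula for the discriminant of a symmetric polynomial are powers of irreducible polynomials. We show that they are not in general.

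\medskip

Section \ref{sec:prem} gathers what we need on divided differences and resultants, and recalls the formula of \cite{BK}. The main theorem is stated and proved in Section \ref{sec:main}. Other groups are treated in Section \ref{sec:groups} and discriminants in Section \ref{sec:disc}.

\section{Preliminaries}\label{sec:prem}

All varieties are complex. A point is \emph{general} if it lies in a suitable dense Zariski open set, and a subset of a vector space is \emph{negligible} if its closure has codimension at least $2$. We set $0^0=1$ and $(r)_s=r(r-1)\cdots(r-s+1)$.

For a partition $\lambda$, we denote by $|\lambda|$ its sum and by $l(\lambda)$ its length. If $s_j$ of its parts are equal to $j$, we set
$$\aut(\lambda):=\prod_j s_j!,\qquad m_\lambda:=\frac{|\lambda|!}{\aut(\lambda)\prod_i\lambda_i!}.$$
Thus $m_\lambda$ counts the set partitions whose block sizes are the parts of $\lambda$. We obtain $m\lambda$ by multiplying each part by $m$, $\lambda^{(m)}$ by repeating each part $m$ times, and $\lambda\cup\nu$ by merging the parts of $\lambda$ and $\nu$.

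\subsection{Divided differences}

The divided differences of a polynomial $P(t)$ at $y_1,\ldots,y_k$ are defined by Newton's expansion
$$P(t)\equiv\sum_{j=1}^k P[y_1,\ldots,y_j]\prod_{i<j}(t-y_i) \mod \prod_{i=1}^k(t-y_i).$$
They generate the same ideal as the coefficients of the remainder of $P$ modulo $\prod_i(t-y_i)$. For $P=t^d$ one finds the complete symmetric polynomials $h_{d-j+1}(y_1,\ldots,y_j)$. Since $h_{d-j+1}(y_1,\ldots,y_j)\equiv y_j^{d-j+1}$ modulo $(y_1,\ldots,y_{j-1})$, for $k\leq d$ we have
\begin{equation}\label{eq:h}
\Res\big(h_d(y_1),h_{d-1}(y_1,y_2),\ldots,h_{d-k+1}(y_1,\ldots,y_k)\big)=1.
\end{equation}

\subsection{Resultant of homogeneous polynomials}

The resultant of $k$ forms $g_1,\ldots,g_k$ of positive degrees $d_1,\ldots,d_k$ in $k$ variables is normalized by $\Res(y_1^{d_1},\ldots,y_k^{d_k})=1$. We use its formal properties \cite[\S5]{Jou} freely. In \S\ref{subsec:refl} we will also meet degrees $d_i\leq 0$, a form of negative degree being zero. If exactly one degree $d_i$ is zero, we set $\Res(g):=g_i^{\prod_{j\neq i}d_j}$. If at least two are zero, we set $\Res(g):=1$. Notice that if the $g_i$ have no common zero in $\PP^{k-1}$, then either all degrees are positive or some $g_i$ is a nonzero constant. In both cases $\Res(g)$ is defined and nonzero.

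Multiplicities will be computed along lines, by means of the following standard fact. Suppose that the coefficients of the $g_i$ are polynomials in $\tau$. Let $T$ be a neighborhood of $0$ in the affine line such that the $g_i$ have no common zero in $\PP^{k-1}$ for $\tau\in T\setminus\{0\}$. Then $g$ is a section of $\bigoplus_i\Oc(d_i)$ on $T\times\PP^{k-1}$, and its localized top Chern class $\Zc(g)$ \cite[\S14.1]{Ful} is a class of zero-cycles lying over $\tau=0$.

\begin{lem}\label{lem:order}
We have $\ord_{\tau=0}\Res(g)=\deg\Zc(g)$. If $g$ has finitely many zeros, this is the sum of the lengths of its zero scheme in $T\times\PP^{k-1}$ at these points.
\end{lem}
\begin{proof}
Suppose that all degrees are positive. The universal zero scheme is defined by a regular section and projects birationally onto the reduced hypersurface $\Res=0$ \cite{Jou,GKZ}. The first claim follows by pulling back to $T$, because Gysin maps commute with proper push-forward and preserve localized top Chern classes \cite[Theorem 6.2, Proposition 14.1]{Ful}. Otherwise some $g_i$ of degree $0$ is a nonzero polynomial in $\tau$, and multiplicativity of $\Zc$ gives $\deg\Zc(g)=\ord(g_i)\prod_{j\neq i}d_j$, as required. Finally, a section with finitely many zeros is regular, so that $\Zc(g)$ is the cycle of its zero scheme.
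\end{proof}

\subsection{Equivariant systems}

Let $e_j$ and $p_j$ be the elementary symmetric functions and the power sums. Put $\te_j:=(-1)^je_j$ and $\te_\nu:=\prod_i\te_{\nu_i}$, so that $\sum_j\te_ju^j=\exp(-\sum_j p_ju^j/j)$. We denote by $\Pc_d$ the complex vector space of the polynomials
$$P=\sum_{|\nu|\leq d}c_\nu\,\te_\nu\,t^{d-|\nu|}=\sum_{j=0}^d q_j\,t^{d-j}.$$
Here $q_j$ is an arbitrary symmetric function of degree $j$, and $q_0=c_\emptyset$. Evaluating the $q_j$ at $x=(x_1,\ldots,x_n)$ gives a polynomial $P(x;t)$, and the forms $F^{\{i\}}=P(x;x_i)$ satisfy \eqref{eq:equiv}. Every equivariant system over any commutative ring arises in this way. Indeed, $F^{\{1\}}$ is symmetric in $x_2,\ldots,x_n$, hence is a polynomial in $x_1$ and the $e_j(x)$.

Given a partition $\lambda$ of length $l$ and $y=(y_1,\ldots,y_l)$, let $P_{\lambda,y}(t)$ be the evaluation of $P$ at the point in which each $y_i$ is repeated $\lambda_i$ times. In other words, we substitute $p_j=\sum_i\lambda_iy_i^j$. For $1\leq l\leq d$ we set
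$$R_\lambda:=\Res\big(P_{\lambda,y}[y_1],P_{\lambda,y}[y_1,y_2],\ldots,P_{\lambda,y}[y_1,\ldots,y_l]\big)\in\ZZ[c_\nu : |\nu|\leq d].$$
It vanishes if and only if $\prod_i(t-y_i)$ divides $P_{\lambda,y}(t)$ for some $y\neq0$. By \eqref{eq:h}, $R_\lambda(t^d)=1$. The main theorem of \cite{BK} reads as follows (the case $n=1$ is trivial).

\begin{thm}[Bus\'e--Karasoulou]\label{thm:BK}
For all $n,d\geq1$,
$$\Res\big(F^{\{1\}},\ldots,F^{\{n\}}\big)=c_\emptyset^{\,m_0(n,d)}\prod_{\lambda\vdash n,\ l(\lambda)\leq d}R_\lambda^{\,m_\lambda},$$
where the integer $m_0(n,d):=nd^{n-1}-\sum_\lambda m_\lambda\deg R_\lambda$ is positive if $d<n$ and zero otherwise.
\end{thm}

\section{Resultant of an $\Sg_n$-equivariant polynomial system}\label{sec:main}

We start with two examples in which the resultants $R_\lambda$ split.

\begin{exmp}\label{ex:n2}
For $n=2$ the resultant is $F^{\{1\}}(1,1)\,F^{\{1\}}(1,-1)$ times a square, see \cite[\S3]{BK}. The first factor is $R_{(2)}$ and the other two form $R_{(1,1)}$. The point $(1,-1)$ has distinct coordinates, but it is special because multiplication by $-1$ permutes them.
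\end{exmp}

\begin{exmp}\label{ex:d2}
For $d=2$ and $\lambda=(k,k)$, the divided difference $P_{\lambda,y}[y_1,y_2]$ is equal to $(c_\emptyset-kc_{(1)})(y_1+y_2)$. Hence $R_{(k,k)}=(c_\emptyset-kc_{(1)})^2(c_\emptyset-kc_{(2)})$. The second factor is the first one with $c_{(1)}$ replaced by $c_{(2)}$.
\end{exmp}

We will see that all further splitting is of the kind shown by these examples.

\subsection{Configurations and roots of unity}

\begin{defn}
A \emph{configuration} $(\mu,y)$ is a nonempty finite set of distinct nonzero complex numbers $y_i$ with positive integer weights $\mu_i$. It is a \emph{zero} of $P$ if $P_{\mu,y}(y_i)=0$ for all $i$. It is \emph{primitive} if no scalar other than $1$ maps it to itself, weights included. The \emph{$m$-th lift} of $(\mu,w)$ consists of all the $m$-th roots of all the $w_i$, those of $w_i$ having weight $\mu_i$.
\end{defn}

Scalar multiples of a zero are zeros. Every configuration is the $m$-th lift of a primitive one for a unique $m$, and a configuration with $p_1\neq0$ is primitive.

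For $1\leq m\leq d$, write $d=m\lfloor d/m\rfloor+r_m$ and consider the surjective linear map
$$\Pc_d\to\Pc_{\lfloor d/m\rfloor},\qquad P\mapsto P^{[m]}:=\sum_{|\nu|\leq d/m}c_{m\nu}\,\te_\nu\,t^{\lfloor d/m\rfloor-|\nu|}.$$
It replaces $p_{mj}$ by $mp_j$ and the other power sums by $0$. If $\sigma$ is the $m$-th lift of $(\mu,w)$, then $\sum_j\te_j(\sigma)u^j=\prod_i(1-w_iu^m)^{\mu_i}$, and therefore
\begin{equation}\label{eq:lift}
P_\sigma(t)=t^{r_m}\,P^{[m]}_{\mu,w}(t^m).
\end{equation}
So $\sigma$ is a zero of $P$ if and only if $(\mu,w)$ is a zero of $P^{[m]}$.

\subsection{The factorization formula}

\begin{thm}\label{thm:main}
There are polynomials $\Phi_{\mu,d}\in\ZZ[c_\nu:|\nu|\leq d]$, indexed by the integers $d\geq1$ and the partitions $\mu$ with $1\leq l(\mu)\leq d$, that satisfy $\Phi_{\mu,d}(t^d)=1$ and have the following properties. Fix $d$ and, for $1\leq l(\mu)\leq d/m$, set $\Phi^{[m]}_\mu(P):=\Phi_{\mu,\lfloor d/m\rfloor}(P^{[m]})$.
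\begin{itemize}
\item[(i)] The polynomials $\Phi^{[m]}_\mu$ and $c_\emptyset$ are irreducible over $\CC$ and pairwise nonproportional.
\item[(ii)] If $1\leq l(\lambda)\leq d$, then
$$R_\lambda=\prod_{m,\mu,\nu}\big(\Phi^{[m]}_\mu\big)^{\frac{\aut(\lambda)}{m\,\aut(\nu)}\,(r_m)_{l(\nu)}},$$
where the product runs over all the ways of writing $\lambda=\mu^{(m)}\cup\nu$ with $\mu\neq\emptyset$.
\item[(iii)] For all $n\geq1$,
$$\Res\big(F^{\{1\}},\ldots,F^{\{n\}}\big)=c_\emptyset^{\,m_0(n,d)}\prod_{m=1}^d\ \prod_{\substack{1\leq l(\mu)\leq d/m\\ z:=n-m|\mu|\geq0}}\big(\Phi^{[m]}_\mu\big)^{\frac{n!\;r_m^{z}}{m\;z!\;\prod_i(\mu_i!)^m}}.$$
\end{itemize}
\end{thm}

Some comments are in order. These identities hold in $\ZZ[c_\nu]$, so they specialize to any commutative ring. When $d\geq n$, different polynomials $P$ can define the same system $F$. The resultant only depends on $F$, hence so does each of its factors. Thus (iii) is also the irreducible factorization on the space of equivariant systems.

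The only term of (ii) with $m=1$ is $\Phi_{\lambda,d}^{\aut(\lambda)}$, and the other terms involve degrees at most $d/2$. Hence (ii) computes the polynomials $\Phi_{\lambda,d}$ and their degrees recursively. It also shows that $R_\lambda$ is a power of an irreducible polynomial if and only if $\lambda$ cannot be written as $\mu^{(m)}\cup\nu$ with $m\geq2$, $\mu\neq\emptyset$ and $l(\nu)\leq r_m$. If the parts of $\lambda$ are distinct, $R_\lambda$ itself is irreducible.

\begin{exmp}
For $n=d=3$ we get
$$\Res=R_{(3)}\,R_{(2,1)}^3\,(c_\emptyset-c_{(1)})^6\,(c_\emptyset-c_{(2)})^3\,(c_\emptyset-c_{(3)})^2,$$
where $R_{(3)}$ and $R_{(2,1)}$ are irreducible of degrees $1$ and $5$. The last three factors come from the points with distinct coordinates and $p_1\neq0$, from $(1,-1,0)$, and from the cube roots of unity. For $d=4$, the polynomial $R_{(1,1,1)}$ has degree $26$ and is equal to $\Phi_{(1,1,1),4}^6\,(c_\emptyset-c_{(3)})^2$, where $\Phi_{(1,1,1),4}$ is an irreducible quartic.
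\end{exmp}

\subsection{Proof of Theorem \ref{thm:main}}

We first find the irreducible factors, and then their multiplicities. Let $\mu$ be a partition of length $k$, $1\leq k\leq d$, and let $Y\subset(\CC^*)^k$ be the set of points with distinct coordinates. For $y\in Y$ we put
$$p_j(y)=\sum_i\mu_iy_i^j,\qquad \pi_j(y)=\sum_iy_i^j,\qquad Q_y(u)=\sum_{j=0}^dq_j(y)u^j,\qquad E_y(u)=\prod_i(1-y_iu),$$
where $q_j$ is evaluated with the weights $\mu$. Then $E_y=\exp(-\sum_j\pi_ju^j/j)$, and $(\mu,y)$ is a zero of $P$ if and only if $E_y$ divides $Q_y$. We denote by $\kappa_j$ the coefficient of $p_j$ in the expansion of $q_j$ in power sums. The linear forms $q_0,\kappa_1,\ldots,\kappa_d$ on $\Pc_d$ are independent. The Vandermonde determinant gives two facts.
\begin{itemize}
\item[(V1)] The differentials of $p_1,\ldots,p_k$ are independent at every point of $Y$, and so are those of $\pi_1,\ldots,\pi_k$.
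\item[(V2)] Two configurations that are supported in a common set of $N$ numbers and have the same $p_1,\ldots,p_N$ are equal.
\end{itemize}

\begin{lem}\label{lem:except}
The following subsets of $\Pc_d$ are negligible:
\begin{itemize}
\item[(a)] the set of $P$ with $q_0=0$ that have a zero $(\mu,y)$;
\item[(b)] the set of $P$ that have a primitive zero $(\mu,y)$ with $p_1(y)=0$.
\end{itemize}
\end{lem}
\begin{proof}
Partition $Y$ into finitely many irreducible locally closed cones $Z$ with the following properties. Each of $p_1,\ldots,p_d$ vanishes either everywhere or nowhere on $Z$; the rank $\rho$ of the map $P\mapsto Q_y \bmod E_y$ is constant on $Z$; and either all or none of the points of $Z$ are primitive. It is enough to treat the zeros that lie in one such $Z$.

Let $\Gamma\ni0$ be the additive monoid generated by the $j\leq d$ such that $p_j\neq0$ on $Z$. Put $N(b):=|\Gamma\cap[1,b]|$ and $S:=\{1,\ldots,k\}\setminus\Gamma$. We say that a power series in $u$ is \emph{supported in $\Gamma$} if all its exponents belong to $\Gamma$. This property is preserved by products, inverses, exponentials and logarithms. For $y\in Z$, the polynomial $Q_y$ ranges over all the polynomials of degree at most $d$ supported in $\Gamma$.

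By (V1), the equations $p_j=0$, $j\in S$, define a smooth subvariety of $Y$ of dimension $N(k)$, and it contains $Z$. The monomials $u^j$, $j\in\Gamma\cap[1,k]$, are independent modulo $E_y$, because $E_y$ has degree $k$ and is prime to $u$. So a given $y\in Z$ imposes at least $N(k)$ conditions on the hyperplane $q_0=0$, while $y$ depends on at most $N(k)-1$ parameters up to scaling. This proves (a).

For (b), suppose that the points of $Z$ are primitive and that $p_1=0$ on $Z$. The set under study has codimension at least $\rho-\dim Z+1$, and $\rho\geq N(k)\geq\dim Z$. So we may assume that
\begin{equation}\label{eq:tight}
\rho=N(k)=\dim Z.
\end{equation}
Then $1$ is congruent modulo $E_y$ to a combination of the $u^j$, $j\in\Gamma\cap[1,k]$. Hence $E_y$ is supported in $\Gamma$. In particular $k\in\Gamma$, and $\pi_j=0$ on $Z$ for $j\in S$. Let $a\geq2$ be the least positive element of $\Gamma$. We will use twice the following observation:
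\begin{equation}\label{eq:star}
\text{if } b\in\Gamma,\ \delta\geq a \text{ and } N(b+\delta)\leq N(b)+N(\delta),\text{ then }\Gamma\cap[0,b]\subset a\ZZ.
\end{equation}
Indeed, the inequality forces $\Gamma\cap(b,b+\delta]=b+(\Gamma\cap(0,\delta])$, so that $\Gamma\cap(b,b+a]=\{b+a\}$. Any $g\in\Gamma\cap[0,b]$ can be moved into $(b,b+a]$ by adding a multiple of $a$. Hence $g\equiv b \pmod a$, and this applies in particular to $g=0$.

We claim that all the weights $\mu_i$ are equal. By \eqref{eq:tight}, $Z$ is open in the smooth variety defined by $p_j=0$, $j\in S$. In the coordinates $\log y_i$, its conormal space at $y$ has the basis $(\mu_iy_i^j)_i$, $j\in S$. This space contains the independent vectors $(y_i^j)_i$, $j\in S$, which therefore form another basis. So it is stable under the diagonal matrix with entries $\mu_i$. Call \emph{class} a maximal set $C$ of indices having the same weight. The conormal space is then stable under the projection onto the coordinates of any class. Since $Z$ is a cone, the coordinates of a conormal vector add up to zero. Thus $\sum_{i\in C}y_i^j=0$ for all $j\in S$. It follows that $E_C:=\prod_{i\in C}(1-y_iu)$, which has degree at most $k$, is supported in $\Gamma$, and that $|C|\in\Gamma$.

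As $y$ is primitive, some $E_C$ is not a polynomial in $u^a$. For this class, $\Gamma\cap[0,|C|]\not\subset a\ZZ$. Suppose that $\delta:=k-|C|$ is positive. It belongs to $\Gamma$, so $\delta\geq a$. The pair $(E_C,E_y/E_C)$ determines $y$ up to finitely many choices, whence $N(k)=\dim Z\leq N(|C|)+N(\delta)$. This contradicts \eqref{eq:star}. So there is only one class, as claimed, and $\Gamma\cap[0,k]\not\subset a\ZZ$.

A multiple $E_yH$ is supported in $\Gamma$ if and only if $H$ is. Hence $\rho=N(d)-N(d-k)$, and \eqref{eq:tight} gives $N(d)=N(k)+N(d-k)$. By \eqref{eq:star} we get $d-k<a$. So if $y\in Z$ is a zero of $P$, the quotient $Q_y/E_y$ is constant, that is, $Q_y=q_0E_y$. Let $b\leq k$ be the least element of $\Gamma\setminus a\ZZ$. Neither $a$ nor $b$ is a sum of two positive elements of $\Gamma$. Thus, for $j\in\{a,b\}$, we have $p_j\neq0$ on $Z$, and the coefficients of $u^j$ in $Q_y$ and $E_y$ are $\kappa_jp_j$ and $-p_j/(j\mu_1)$. Therefore $P$ satisfies the two independent linear conditions $\kappa_j+q_0/(j\mu_1)=0$, $j\in\{a,b\}$.
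\end{proof}

We now turn to the zeros with $p_1\neq0$. Set
$$U_\mu:=\{y\in Y: p_1(y)=1\},\qquad I_\mu:=\{(P,y)\in\Pc_d\times U_\mu : (\mu,y)\text{ is a zero of }P\},$$
and let $D_\mu$ be the closure of the image of $I_\mu$ in $\Pc_d$. We call $(P,y)\in I_\mu$ \emph{regular} if $P_{\mu,y}(t)$ has $d$ distinct nonzero roots and if the map $U_\mu\to\CC^k$, $y\mapsto(P_{\mu,y}(y_i))_i$, has an injective differential at $y$.

\begin{lem}\label{lem:hyp}
The variety $I_\mu$ is irreducible of dimension $\dim\Pc_d-1$ and its general point is regular. The set $D_\mu$ is an irreducible hypersurface, whose equation involves at least one coefficient $c_{(1,\ldots,1)}$ other than $c_\emptyset$.
\end{lem}
\begin{proof}
For $y\in U_\mu$ we have $\te_1=-1$, so $Q_y$ ranges over all the polynomials of degree at most $d$. Hence $I_\mu$ is a vector bundle of rank $\dim\Pc_d-k$ over $U_\mu$, which is an open subset of an affine space of dimension $k-1$.

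Regularity is an open condition. Fix $y\in U_\mu$ and choose $P$ such that $P_{\mu,y}$ has $d$ distinct nonzero roots, among them the $y_i$. Add to $P$ the polynomial
$$N\sum_{j=2}^kp_1^{d-k}\big(p_j-p_j(y)\,p_1^j\big)\,t^{k-j},\qquad N\in\CC.$$
This does not change $P_{\mu,y}$. It adds $N\big(\sum_{j=2}^ky_i^{k-j}\,dp_j\big)_i$ to the differential, and the map in parentheses is injective on the tangent space of $U_\mu$ by (V1). So the pair is regular for general $N$. A regular pair is isolated in its fiber over $\Pc_d$, hence $D_\mu$ is a hypersurface.

Finally, $u,\ldots,u^k$ span the polynomials modulo $E_y$. So any $P$ can be moved into $D_\mu$ by changing only the coefficients of $\te_1^{\,j}t^{d-j}$, $1\leq j\leq k$. The equation of $D_\mu$ must therefore involve one of them.
\end{proof}

The hypersurface $D_\mu$ is defined over $\QQ$. We let $\Phi_{\mu,d}$ be its irreducible equation with coprime integer coefficients. It divides $R_\mu$ in $\ZZ[c_\nu]$, and $R_\mu(t^d)=1$. So we can choose its sign in such a way that $\Phi_{\mu,d}(t^d)=1$.

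\begin{lem}\label{lem:unique}
Let $\mu$ and $\mu'$ be partitions of lengths $k\leq k'\leq d$. The set of $P$ that have two different configurations $(\mu,y)$ and $(\mu',y')$ as zeros, with $y\in U_\mu$ and $y'\in U_{\mu'}$, is negligible.
\end{lem}
\begin{proof}
Assume the contrary. Then there is an irreducible variety $J$ of such triples $(P,y,y')$ whose image in $\Pc_d$ has codimension at most $1$. By Lemma \ref{lem:hyp}, $J$ dominates both $I_\mu$ and $I_{\mu'}$. Let $B$ be its image in $U_\mu\times U_{\mu'}$. After shrinking $J$ we may assume that $q_0\neq0$ on $J$, that $B$ is smooth, and that the two projections of $B$ are submersions. Let $h\in[1,d]$ be maximal such that $p_j(y)=p_j(y')$ on $B$ for all $j\leq h$, the power sums of $y'$ being taken with the weights $\mu'$. If $h<d$, we may also assume that $p_{h+1}(y)\neq p_{h+1}(y')$ at every point of $B$.

We first show that $h\leq k'$. Otherwise, the equalities $p_j(y)=p_j(y')$, $j\leq k'+1$, hold on the cone over $B$. Differentiate them along a tangent vector that projects to $\partial/\partial y_i$. We find that $(1,y_i,\ldots,y_i^{k'})$ is a linear combination of the $k'$ analogous vectors attached to the coordinates of $y'$. So each $y_i$ is a coordinate of $y'$, and the two configurations are equal by (V2), a contradiction.

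By (V1), the fibers of $B\to U_\mu$ now have dimension at most $k'-h$, so $\dim B\leq k+k'-h-1$. Fix $(y,y')\in B$. The pair $(Q_y,Q_{y'})$ ranges over all the pairs of polynomials of degree at most $d$ that are congruent modulo $u^{h+1}$, as one sees by using $p_1^j$ and $p_{h+1}p_1^{j-h-1}$ in $q_j$. Divisibility of $Q_{y'}$ by $E_{y'}$ imposes $k'$ conditions on $P$. Divisibility of $Q_y$ by $E_y$ then imposes at least $\min(k,d-h)$ further conditions. Consequently
$$\dim\Pc_d-1\leq\dim J\leq\dim B+\dim\Pc_d-k'-\min(k,d-h)\leq\dim\Pc_d-1+k-h-\min(k,d-h).$$
Since $h\geq1$, this forces $k=k'=d$ and $\dim B=2d-h-1$.

In this case $Q_y=q_0E_y$ and $Q_{y'}=q_0E_{y'}$ on $J$. So $E_y\equiv E_{y'}$ modulo $u^{h+1}$, that is, $\pi_j(y)=\pi_j(y')$ for $j\leq h$. If $h=d$, then $E_y=E_{y'}$ and (V2) again gives a contradiction. Hence $h<d$. The fibers of $B\to U_\mu$ have dimension $d-h$, so they are open in level sets of $(p_1,\ldots,p_h)$, and $\pi_1,\ldots,\pi_h$ are constant on them. It follows that the vectors $(\mu'_i\,{y'_i}^j)_i$, $0\leq j<h$, span the same space as the vectors $({y'_i}^j)_i$, $0\leq j<h$. In particular $\mu'_i=f(y'_i)$ for a polynomial $f$ of degree $e<h$. If $e\geq1$, then $t^{h-e}f(t)$ has degree $h$ and agrees at $d>h$ points with a polynomial of degree less than $h$, which is impossible. So the parts of $\mu'$ are all equal, and by symmetry so are those of $\mu$. From $\pi_1(y)=\pi_1(y')$ and $p_1(y)=p_1(y')=1$ we get $\mu=\mu'$.

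Now $\pi_j=p_j/\mu_1$, and the coefficient of $u^j$ in $Q_y-q_0E_y$ is the sum of $(\kappa_j+q_0/(j\mu_1))\,p_j$ and of a polynomial in $p_1,\ldots,p_{j-1}$. It vanishes at both $y$ and $y'$. Taking $j=1$ and $j=h+1$, we obtain two independent linear conditions $\kappa_j+q_0/(j\mu_1)=0$ on the image of $J$. This is the final contradiction.
\end{proof}

We can now prove (i). The polynomial $\Phi^{[m]}_\mu$ is obtained from an irreducible polynomial by renaming its variables. It only involves coefficients $c_{m\nu}$, and by Lemma \ref{lem:hyp} it does involve some $c_{(m,\ldots,m)}$ other than $c_\emptyset$. So it is not proportional to $c_\emptyset$, and it determines $m$. It then determines $\mu$ by Lemma \ref{lem:unique}. We denote by $D_\mu^{[m]}\subset\Pc_d$ the hypersurface that it defines.

\begin{prop}\label{prop:comp}
Let $1\leq l(\lambda)\leq d$. Every irreducible factor of $R_\lambda$ is proportional to some $\Phi^{[m]}_\mu$. Let $P$ be a general point of $D^{[m]}_\mu$. Then the divided differences defining $R_\lambda$ have no common zero in $\PP^{l(\lambda)-1}$ unless $\lambda=\mu^{(m)}\cup\nu$ with $l(\nu)\leq r_m$. In that case they have exactly $\aut(\lambda)/(m\,\aut(\nu))$ common zeros, which are permuted transitively by the permutations of coordinates that preserve $\lambda$.
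\end{prop}
\begin{proof}
Let $y\neq0$ be such that $\prod_i(t-y_i)$ divides $P_{\lambda,y}(t)$. Discard the zero coordinates of $y$ and merge the equal ones, adding their weights. This gives a zero of $P$. It is the $m'$-th lift of a primitive zero $(\mu',w')$ of $P^{[m']}$, with $l(\mu')\leq d/m'$ and $m'|\mu'|\leq|\lambda|$. Only finitely many pairs $(m',\mu')$ are possible, and the maps $P\mapsto P^{[m']}$ are linear and surjective. By Lemma \ref{lem:except}(b), outside a negligible set of $P$ we have $p_1(w')\neq0$, and so $P\in D^{[m']}_{\mu'}$. This proves the first claim.

Let $P$ be general in $D^{[m]}_\mu$. By (i) we must have $(m',\mu')=(m,\mu)$. By Lemmas \ref{lem:hyp} and \ref{lem:unique}, $P^{[m]}$ has exactly one zero $(\mu,w)$ with $w\in U_\mu$, and this zero is regular. Let $\sigma$ be its $m$-th lift. We may scale $y$ so that it gives the configuration $\sigma$, and then $P_{\lambda,y}=P_\sigma$. By \eqref{eq:lift}, $P_\sigma$ vanishes at $0$ to order exactly $r_m$, and its other roots are simple. So the divisibility holds if and only if the nonzero coordinates of $y$ are distinct and at most $r_m$ coordinates are zero. This requires $\lambda=\mu^{(m)}\cup\nu$ with $l(\nu)\leq r_m$. The vectors $y$ then correspond to the weight-preserving injections of $\sigma$ into the set of coordinates, and there are $\aut(\lambda)/\aut(\nu)$ of them. The scalars that preserve $\sigma$ are the $m$-th roots of unity, and they act freely on these vectors.
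\end{proof}

\begin{prop}\label{prop:length}
Let $\lambda=\mu^{(m)}\cup\nu$ with $s:=l(\nu)\leq r:=r_m$. Let $P$ be general in $D^{[m]}_\mu$ and $P_1$ general in $\Pc_d$. Then the divided differences of $P+\tau P_1$ define a subscheme of $\CC\times\PP^{l(\lambda)-1}$ which has length $(r)_s$ at each of its points over $\tau=0$.
\end{prop}
\begin{proof}
Keep the notation $w,\sigma$ of the previous proof and put $k=l(\mu)$. Choose a primitive $m$-th root of unity $\zeta$ and numbers $v_i$ with $v_i^m=w_i$. Name the coordinates $y_{i,a}$, of weight $\mu_i$, for $1\leq i\leq k$ and $a\in\ZZ/m$, and $\eta_b$, of weight $\nu_b$, for $1\leq b\leq s$. By symmetry it suffices to consider the point
$$y_{i,a}=\zeta^av_i,\qquad \eta=0,\qquad \tau=0.$$
The hypersurface $p_m=m$ passes through this point and is a local analytic chart of the projective space. Let $P^\tau(t)$ be the evaluation of $P+\tau P_1$ at $(y,\eta)$ with the weights $\lambda$. By the Chinese remainder theorem, our subscheme is locally defined in this chart by the functions
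$$f_{i,a}:=P^\tau(y_{i,a}),\qquad G_b:=P^\tau[\eta_1,\ldots,\eta_b].$$
Consider the following condition.
\begin{itemize}
\item[(A)] The Jacobian matrix of the $f_{i,a}$ and $p_m$ with respect to the $y_{i,a}$ and $\tau$ is invertible at the point.
\end{itemize}
If it holds, the equations $f_{i,a}=0$, $p_m=m$ express $y$ and $\tau$ as power series in $\eta$, and the $G_b$ become power series in $\eta$. The transformation $y_{i,a}\mapsto\zeta y_{i,a-1}$, $\eta\mapsto\zeta\eta$, $\tau\mapsto\tau$ fixes the point, preserves this system of equations, and multiplies $G_b$ by $\zeta^{d-b+1}$. So all the terms of $G_b(\eta)$ have degree congruent to $r-b+1$ modulo $m$. As $1\leq r-b+1<m$, the order of $G_b$ is at least $r-b+1$. Our second condition is the following.
\begin{itemize}
\item[(B)] The homogeneous parts of degree $r-b+1$ of the $G_b$, $1\leq b\leq s$, have no nontrivial common zero.
\end{itemize}
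If (A) and (B) hold, the length is the product $(r)_s$ of these degrees \cite[Corollary 12.4]{Ful}. Together they form an open condition, which does not depend on the choice of the $v_i$. The triples $(P,w,P_1)$ with $(P^{[m]},w)\in I_\mu$ form an irreducible variety, which is generically finite over $D^{[m]}_\mu\times\Pc_d$. So it is enough to exhibit one triple that satisfies (A) and (B).

Take a regular pair $(P',w)\in I_\mu$ in degree $\lfloor d/m\rfloor$. Take $P_1'$ such that the vector $((P'_1)_{\mu,w}(w_i))_i$ is not in the image of the differential that occurs in the definition of regularity. Define $P$ and $P_1$ from $P'$ and $P'_1$ by substituting $p_{mj}/m$ for $p_j$ and $t^m$ for $t$, and multiplying by $t^r$. Then $P^{[m]}=P'$. In the local coordinates $w_{i,a}=y_{i,a}^m$, the function $y_{i,a}^{-r}f_{i,a}$ is the value of $P'+\tau P'_1$ at
$$t=w_{i,a},\qquad p_j=\frac1m\Big(\sum_{i',a'}\mu_{i'}w_{i',a'}^j+\sum_b\nu_b\eta_b^{mj}\Big).$$
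Let $(\dot w_{i,a},\dot\tau)$ be in the kernel of the Jacobian matrix. Subtract two equations with the same index $i$. Since $w_i$ is a simple root of $P'_{\mu,w}$, we find that $\dot w_{i,a}$ does not depend on $a$. The common values $\dot w_i$ form a tangent vector to $U_\mu$. The choice of $P'_1$ now gives $\dot\tau=0$, and regularity gives $\dot w=0$. This proves (A).

The equations involve $\eta$ only through the $\eta_b^m$. Hence $P^\tau(t)\equiv P_\sigma(t)$ modulo terms of degree at least $m$ in $\eta$. By \eqref{eq:lift}, $P_\sigma(t)=\gamma t^r+O(t^{r+m})$ with $\gamma=P'_{\mu,w}(0)\neq0$. So the part of degree $r-b+1$ of $G_b$ is $\gamma\,h_{r-b+1}(\eta_1,\ldots,\eta_b)$, and (B) follows from \eqref{eq:h}.
\end{proof}

The multiplicity of $\Phi^{[m]}_\mu$ in $R_\lambda$ is the order of $R_\lambda$ along a general line through a general point of $D^{[m]}_\mu$. Lemma \ref{lem:order} and Propositions \ref{prop:comp} and \ref{prop:length} therefore prove (ii) up to a constant. This constant is $1$, since all the polynomials involved take the value $1$ at $t^d$.

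It remains to substitute (ii) into Theorem \ref{thm:BK}. If $l(\mu)\leq d/m$ and $l(\nu)\leq r_m$, then $\lambda=\mu^{(m)}\cup\nu$ has length at most $d$. So, with $z=n-m|\mu|$, the exponent of $\Phi^{[m]}_\mu$ is
$$\sum_{\nu\vdash z}\frac{n!}{\aut(\lambda)\prod_i(\mu_i!)^m\prod_b\nu_b!}\cdot\frac{\aut(\lambda)\,(r_m)_{l(\nu)}}{m\,\aut(\nu)}=\frac{n!}{m\,z!\prod_i(\mu_i!)^m}\sum_{\nu\vdash z}m_\nu\,(r_m)_{l(\nu)}.$$
The last sum counts the maps from a set with $z$ elements to a set with $r_m$ elements according to their fibers, so it equals $r_m^z$. This proves (iii) and completes the proof of Theorem \ref{thm:main}.

\section{Resultant of a system equivariant with respect to other groups}\label{sec:groups}

\subsection{The groups $G(k,1,n)$}

For $k\geq1$ and $a\geq0$, consider the system
$$F^{\{i\}}=x_i^a\,P(x_1^k,\ldots,x_n^k;x_i^k),\qquad P\in\Pc_d.$$
For $k\geq2$, the choice $a=1$ gives the endomorphisms of $\CC^n$ that commute with $G(k,1,n)$, and the gradients of the invariants of this group occur for $a=k-1$. The reduction to the symmetric group used below is that of \cite{DR} for $(k,a)=(2,1)$ and that of \cite{ONT26} for $a=0$.

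\begin{cor}\label{cor:wreath}
With $e=\sum_{j=1}^n\binom nj a^{n-j}k^{j-1}m_0(j,d)$, the irreducible factorization of the resultant of this system is
$$c_\emptyset^{\,e}\ \prod_{m=1}^d\ \prod_{\substack{1\leq l(\mu)\leq d/m\\ z:=n-m|\mu|\geq0}}\big(\Phi^{[m]}_\mu\big)^{\frac{n!\;k^{m|\mu|-1}(a+kr_m)^{z}}{m\;z!\;\prod_i(\mu_i!)^m}}.$$
\end{cor}
\begin{proof}
Let $\Res_j$ be the resultant of the $\Sg_j$-equivariant system defined by $P$ in $j$ variables. Substituting $x_i^k$ for $x_i$ raises it to the power $k^{j-1}$. By multiplicativity, our resultant is thus $\prod_{j=1}^n\Res_j^{\binom nja^{n-j}k^{j-1}}$, the sign being checked at $P=t^d$. Apply Theorem \ref{thm:main}(iii) to each $\Res_j$ and add the exponents with the binomial theorem.
\end{proof}

\subsection{Complex reflection groups}\label{subsec:refl}

Let $G\subset\mathrm{GL}(V)$ be a finite complex reflection group, $\dim V=n$. A \emph{flat} is an intersection of reflecting hyperplanes, $V$ included. For a nonzero flat $X$, let $\mathcal D(X)$ be the $\CC[X]$-module of the polynomial maps $X\to X$ that send every flat contained in $X$ into itself. These are the logarithmic vector fields of the restricted arrangement. By a theorem of Hoge and R\"ohrle \cite[Theorem 1.1]{HR}, which completes work of Orlik and Terao \cite{OT}, every $\mathcal D(X)$ is free. We fix linear coordinates on $X$ and a homogeneous basis $\theta^X_1,\ldots,\theta^X_{\dim X}$ of $\mathcal D(X)$, of degrees $b^X_1,\ldots,b^X_{\dim X}$.

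A $G$-equivariant polynomial map $F:V\to V$ preserves the fixed hyperplane of each reflection, so it belongs to $\mathcal D(V)$. For any $F\in\mathcal D(V)$ which is homogeneous of degree $d$, we write
$$F|_X=\sum_ig^X_i\,\theta^X_i,\qquad \deg g_i^X=d-b_i^X,\qquad R_X(F):=\Res\big(g^X_1,\ldots,g^X_{\dim X}\big).$$
If $\Res(F)\neq0$, the $g_i^X$ have no common zero in $\PP(X)$, so $R_X(F)$ is defined and nonzero.

\begin{thm}\label{thm:refl}
For each $d\geq1$ there is a constant $\kappa\neq0$ such that
$$\Res(F)=\kappa\prod_{X\neq0}R_X(F)$$
for all $F\in\mathcal D(V)$ of degree $d$ with $\Res(F)\neq0$. If $d$ exceeds all the $b_i^X$, the equality holds for all $F\in\mathcal D(V)$ of degree $d$.
\end{thm}

If the coordinates and bases are transported along the $G$-orbits of flats, then $R_X(F)$ is constant on each orbit when $F$ is equivariant. So there is one factor for each orbit, and its exponent is the size of the orbit.

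\begin{proof}
Let $Y$ be a nonzero flat, and let $x$ belong to the set $Y^\circ$ of the points of $Y$ that lie in no smaller flat. Let $\alpha$ be the product of the equations of the reflecting hyperplanes that do not contain $Y$, so that $\alpha(x)\neq0$. The maps $\alpha\cdot v$, $v\in Y$, belong to $\mathcal D(V)$. Hence
\begin{equation}\label{eq:span}
\text{the vectors }\theta^X_i(x)\text{ span }Y\text{, for every flat }X\supset Y.
\end{equation}
Let $\pr$ be a linear projection of $V$ with kernel $Y$. The map $\xi:=\alpha\cdot\pr$ also belongs to $\mathcal D(V)$. It satisfies $\xi(x)=0$ and $d\xi_x=\alpha(x)\,\pr$. We denote by $\gamma_\xi\in\CC^n$ the value at $x$ of its coordinates in the basis $\theta^V$.

Let $\EE$ be the total space of the bundle $\bigoplus_i\Oc(d-b_i^V)$ on $\PP(V)$. Its points are pairs $(x,\gamma)$ up to scaling. Write $\theta^V_i|_X=\sum_jM^X_{ji}\theta^X_j$ and consider
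$$s(x,\gamma):=\sum_i\gamma_i\theta_i^V(x),\qquad s_X(x,\gamma):=M^X(x)\gamma.$$
These are sections of $\Oc(d)\otimes V$ on $\EE$ and of $\bigoplus_j\Oc(d-b_j^X)$ on $\EE|_{\PP(X)}$. Let $\Sigma$ and $\Sigma_X$ be their zero schemes. We claim that these sections are regular and that, as cycles,
\begin{equation}\label{eq:cycles}
[\Sigma]=\sum_{X\neq0}[\Sigma_X].
\end{equation}

By \eqref{eq:span}, the part of $\Sigma$ over $\PP(Y^\circ)$ is a vector bundle of rank $n-\dim Y$. Its closure $C_Y$ is irreducible of dimension $n-1$. So $s$ is regular, and the $C_Y$ are the components of $\Sigma$. At $(x,\gamma_\xi)\in C_Y$, the image of the differential of $s$ contains $Y$, by varying $\gamma$. It also contains $\pr(V)$, by moving along the graph of the coordinates of $\xi$. Thus $\Sigma$ is smooth at this point, and $[\Sigma]=\sum_Y[C_Y]$.

The set $\Sigma_X$ is contained in $\Sigma$ and is defined by $\dim X$ equations in a smooth variety of dimension $n+\dim X-1$. So $s_X$ is regular, and the components of $\Sigma_X$ are among the $C_Y$ with $Y\subset X$. For $x\in X^\circ$ the $\theta_j^X(x)$ form a basis of $X$, so $M^X(x)$ is surjective and has the same kernel as $s(x,\cdot)$. Hence $C_X$ occurs with multiplicity one. Now let $Y\subsetneq X$ and $x\in Y^\circ$. If $(x,\gamma_\xi)$ were in $\Sigma_X$, all the coordinates of $\xi|_X$ in the basis $\theta^X$ would vanish at $x$. By \eqref{eq:span} we would get $d\xi_x(X)\subset Y$. This is false, because $\pr(X)$ is nonzero and meets $Y$ trivially. So $[\Sigma_X]=[C_X]$, and \eqref{eq:cycles} is proved.

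Consider a line $F+\tau F_1$ on which $\Res$ is not identically zero, and let $T$ be a neighborhood of $0$ such that $\Res\neq0$ on $T\setminus\{0\}$. The graph of $g^V$ is a regular embedding of $T\times\PP(V)$ in $T\times\EE$, of codimension $n$, and it remains so over each $\PP(X)$. It pulls $s$ back to $F+\tau F_1$ and $s_X$ back to $g^X$. Applying its Gysin map to \eqref{eq:cycles} gives $\Zc(F+\tau F_1)=\sum_X\Zc(g^X)$ \cite[Theorem 6.2, Proposition 14.1]{Ful}. By Lemma \ref{lem:order}, the rational function $\Res/\prod_XR_X$ has order zero along every such line. So it has neither zeros nor poles, and it is a nonzero constant.

Finally, suppose that $d$ exceeds all the $b_i^X$ and that $\Res(F)=0$. Then $F$ vanishes at a point of some $X^\circ$. By \eqref{eq:span} the $g^X_i$ vanish there too, so $R_X(F)=0$.
\end{proof}

\begin{exmp}
For $\Sg_n$, the Newton polynomials $\prod_{i<j}(t-y_i)$ provide a basis of $\mathcal D(X)$, and the $g_j^X$ are the divided differences. We recover Theorem \ref{thm:BK}. The same bases apply to a product of symmetric groups. Evaluating at $(x_1^d,\ldots,x_n^d)$ and using \eqref{eq:h} gives $\kappa=1$, so the sign left undetermined in \cite{OKNT} is $+1$.

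For the icosahedral group $H_3$, the degrees $b_i^X$ are $(1,5,9)$ for $V$, $(1,5)$ for the $15$ mirrors, and $(1)$ for the lines, which form orbits of sizes $6$, $10$ and $15$. With $H$ a mirror and $L_1,L_2,L_3$ representatives of these orbits, an equivariant $F$ satisfies
$$\Res(F)=\kappa\,R_V\,R_H^{15}\,R_{L_1}^{6}\,R_{L_2}^{10}\,R_{L_3}^{15}.$$
\end{exmp}

\subsection{Arbitrary finite groups}

Let $G$ be a finite group with two complex representations $V$ and $W$ of dimension $n$. Let $A_d$ be the space of equivariant maps $V\to W$ that are homogeneous of degree $d$. These maps are also equivariant for $G\times\CC^*$, where $(g,c)$ acts on $V$ by $cg$ and on $W$ by $c^dg$. An \emph{isotropy group} is the stabilizer $K\subset G\times\CC^*$ of a nonzero vector $v\in V$. It is isomorphic to the stabilizer of $[v]\in\PP(V)$ in $G$, and there are finitely many such groups. We call $K$ \emph{balanced} if $\dim V^K=\dim W^K$.

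\begin{thm}\label{thm:finite}
Assume that $d\geq2|G|-1$. The resultant is not identically zero on $A_d$ if and only if $\dim V^K\leq\dim W^K$ for every isotropy group $K$. In that case there is a constant $\kappa\neq0$ such that
$$\Res|_{A_d}=\kappa\prod_K\Phi_K^{\;e_K|G|/|K|},$$
where $K$ runs over the conjugacy classes of balanced isotropy groups. The $\Phi_K$ are irreducible and pairwise nonproportional, and $\Phi_K$ defines the closure of the set of maps having a zero with stabilizer $K$. The positive integer $e_K$ equals $1$ if and only if $V$ and $W$ are isomorphic $K$-modules. For $d$ large enough, $e_K$ is the least multiplicity of a $K$-equivariant germ $(V/V^K,0)\to(W/W^K,0)$.
\end{thm}
\begin{proof}
Forms of degree $d\geq N(j+1)-1$ have arbitrary $j$-jets at any $N$ points of $\PP(V)$. Averaging over $G$, we see that the elements of $A_d$ take arbitrary values in $W^K\oplus W^{K'}$ at two points with stabilizers $K$ and $K'$ that lie in different orbits of $\PP(V)$. They also have an arbitrary $K$-equivariant $j$-jet at one point if $d\geq(j+1)|G|-1$, in particular for $j=1$.

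If $\dim V^K>\dim W^K$ for some $K$, every $F\in A_d$ has a nontrivial zero in $V^K$, because $F(V^K)\subset W^K$. Suppose that this does not happen. The points with stabilizer $K$ form a dense open subset of $\PP(V^K)$. So the pairs $(F,[v])$ where $v$ has stabilizer $K$ and $F(v)=0$ form an irreducible variety $I_K$ of dimension $\dim A_d-1+\dim V^K-\dim W^K$. Hence $\Res\neq0$, and only balanced groups can contribute a factor. The same count shows that the maps with two orbits of zeros form a negligible set.

Let $K$ be balanced, and let $v$ have stabilizer $K$. Decompose the $K$-modules as $V=\CC v\oplus V_0\oplus V_1$ and $W=W^K\oplus W_1$, with $V^K=\CC v\oplus V_0$. In the chart $v+V_0+V_1$, a line $F+\tau F_1$ with $F(v)=0$ gives a $K$-equivariant germ
$$\CC\oplus V_0\oplus V_1\to W^K\oplus W_1.$$
Since $1$-jets are arbitrary, for general $(F,[v])\in I_K$ and general $F_1$ its differential maps $\CC\oplus V_0$ isomorphically onto $W^K$. In particular $I_K\to A_d$ is generically finite, and the closure of its image is an irreducible hypersurface $\Phi_K=0$. A general point of this hypersurface has a single orbit of zeros, with $|G|/|K|$ points. So the $\Phi_K$ are distinct, and Lemma \ref{lem:order} gives the formula, $e_K$ being the multiplicity of the general germ above.

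Solving the $W^K$-component for $\tau$ and the $V_0$-coordinates leaves an equivariant germ $\varphi:V_1\to W_1$ of multiplicity $e_K$. If $d\geq(j+1)|G|-1$, every equivariant $j$-jet $\varphi_0$ occurs for some $\varphi$. Indeed, take for the $j$-jet of $F$ the sum of $\varphi_0$ and of a linear injection $V_0\to W^K$, and for that of $F_1$ a constant in $W^K$ outside the image of this injection. Multiplicity is upper semicontinuous, so the case $j=1$ gives the criterion for $e_K=1$. The last claim follows because a germ of multiplicity $e$ has the same multiplicity as its $e$-jet, and because the $K$-module $W$ only depends on $d$ modulo $|G|$.
\end{proof}

Some bound on $d$ is needed here. For $\Sg_n$, Theorem \ref{thm:main} shows that the condition $l(\mu)\leq d/m$ removes factors when $d$ is small.

\section{Discriminant of a homogeneous symmetric polynomial}\label{sec:disc}

Let $f$ be a symmetric function of degree $d+1\geq2$. Its partial derivatives in $n\geq 2$ variables form the equivariant system attached to
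$$P_f:=\sum_{j\geq1}j\,\frac{\partial f}{\partial p_j}\,t^{j-1}\in\Pc_d.$$
Their resultant is $(d+1)^{(d^n-(-1)^n)/(d+1)}\,\Disc(f)$, see \cite[\S2.3]{BK}. Theorem \ref{thm:main} therefore refines the decomposition of the discriminant given in \cite[\S4]{BK}, which was inspired by a formula of Perminov and Shakirov \cite{PS}.

\begin{cor}
The product $(d+1)^{(d^n-(-1)^n)/(d+1)}\,\Disc(f)$ is the value at $P_f$ of the right-hand side of Theorem \ref{thm:main}{\rm(iii)}. If $m$ does not divide $d+1$, each factor $\Phi^{[m]}_\mu(P_f)$ is irreducible over $\CC$ as a polynomial in the coefficients of $f$.
\end{cor}
\begin{proof}
Only the second claim needs a proof, and it suffices to show that the linear map $f\mapsto P_f^{[m]}$ is surjective. For $0\leq i\leq\lfloor d/m\rfloor$, the integer $j=r_m+1+mi$ is not divisible by $m$. If $f=p_j\,g(p_m,p_{2m},\ldots)$, then $P_f^{[m]}=j\,g(mp_1,mp_2,\ldots)\,t^i$. These polynomials span $\Pc_{\lfloor d/m\rfloor}$.
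\end{proof}

\paragraph{\bf Case of quartics.} The final remark of \cite{BK} (arXiv version) asks whether each $R_\lambda(P_f)$ is a power of an irreducible polynomial. The answer is negative for symmetric quartics in any even number $n=2k$ of variables. Take $\lambda=(k,k)$, and let $e_1,e_2$ be the elementary symmetric polynomials in $y_1,y_2$. The restriction of $f$ to the points of type $\lambda$ is
$$g=\alpha e_1^4+\beta e_1^2e_2+\gamma e_2^2.$$
Here $\alpha,\beta,\gamma$ are independent linear forms in $f$, because $p_1^4$, $p_1^2p_2$ and $p_2^2$ restrict to a basis of the symmetric binary quartics. The two divided differences are $(\partial g/\partial e_1+y_2\,\partial g/\partial e_2)/k$ and $-(\partial g/\partial e_2)/k$. So, up to nonzero constants, $R_{(k,k)}(P_f)$ is equal to
$$\Res\big(e_1(2\alpha e_1^2+\beta e_2),\ \beta e_1^2+2\gamma e_2\big)=\pm2\gamma\,(\beta^2-4\alpha\gamma)^2,$$
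which has two distinct irreducible factors.

\begin{rem}
In this example $R_{(k,k)}=\Phi_{(k,k),3}^2\,\Phi_{(k)}^{[2]}$, and both factors happen to remain irreducible at $P_f$. When $m$ divides $d+1$, the map $f\mapsto P_f^{[m]}$ is not surjective in general, and we make no claim on the irreducibility of $\Phi^{[m]}_\mu(P_f)$. The complete factorization of the discriminant is thus left open.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BK} L.~Bus\'e and A.~Karasoulou, \emph{Resultant of an equivariant polynomial system with respect to the symmetric group}, J. Symbolic Comput. 76 (2016), 142--157. Section numbers refer to the July 2014 version, arXiv:1407.2799.

\bibitem{DR} G.~Druez and C.~Riener, \emph{Factorization of resultants for $B_n$-equivariant polynomial systems}, poster abstract, ISSAC 2026.

\bibitem{Ful} W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

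\bibitem{GKZ} I.~M.~Gelfand, M.~M.~Kapranov and A.~V.~Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

\bibitem{HR} T.~Hoge and G.~R\"ohrle, \emph{Reflection arrangements are hereditarily free}, Tohoku Math. J. 65 (2013), 313--319; arXiv:1205.5430.

\bibitem{Jou} J.-P.~Jouanolou, \emph{Le formalisme du r\'esultant}, Adv. Math. 90 (1991), 117--263.

\bibitem{OT} P.~Orlik and H.~Terao, \emph{Arrangements of hyperplanes}, Springer, 1992.

\bibitem{OKNT} S.~J.~Owolabi, O.~G.~Kam, I.~Nonkan\'e and J.~Tossa, \emph{Resultant of an equivariant polynomial system with respect to a direct product of $r$ symmetric groups}, arXiv:2609.26127 (2026).

\bibitem{ONT25} S.~J.~Owolabi, I.~Nonkan\'e and J.~Tossa, \emph{Resultant of an equivariant polynomial system with respect to direct product of symmetric groups}, arXiv:2508.21713 (2025).

\bibitem{ONT26} S.~J.~Owolabi, I.~Nonkan\'e and J.~Tossa, \emph{Resultant of an equivariant polynomial system with respect to the reflection group $G(r,n)$}, arXiv:2609.27886 (2026).

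\bibitem{PS} N.~Perminov and Sh.~Shakirov, \emph{Discriminants of symmetric polynomials}, preprint, 2009.

\end{thebibliography}

\end{document}
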